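# $T\bar T$-deformed 2D Yang–Mills with boundaries at large $N$: exact free energy and a line of first order transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $T\bar T$ flow of large $N$ two-dimensional Yang–Mills theory on the cylinder and the disk for $\tau<0$. For any two distinct boundary holonomies the free energy is proved to be a maximum over one effective area. This selects the physical branch of the deformed collective field theory. On the disk we find a first order line ending at a critical point, and we obtain this line and the deformed Douglas–Kazakov line in closed form. The two lines meet, and beyond their meeting point the weak coupling phase ends by a jump. First order transitions also occur on the cylinder, even when the boundary spectra have no gap.

## 1 Introduction

The $T\bar T$ deformation [1] is an irrelevant perturbation whose effect on the spectrum is known exactly. In 2d Yang–Mills (YM) theory it replaces the quadratic Casimir by a rational function of itself [2, 3]. One can therefore ask how it changes a large $N$ phase diagram at finite deformation parameter $\tau$.

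The undeformed theory has the third order Douglas–Kazakov (DK) transition on the sphere [4]. Gross and Matytsin [5] and Kazakov and Wynter [6] extended it to surfaces with boundary. There the transition occurs when the eigenvalues of a Wilson loop fill the circle.

Santilli and Tierz [7] found the deformed DK line on the sphere. Gorsky, Pavshinkin and Tyutyakina [8] derived the deformed collective field Hamiltonian on the cylinder. They found two solutions on the sphere and proposed a first order transition between them for $\tau<0$. For the disk they obtained the critical area by perturbation theory in $\tau$, in terms of a Young tableau density that is not known for general holonomy. Griguolo, Panerai, Papalini and Seminara later solved the sphere at finite $N$ [9] and derived its phase diagram [10], which contains second and third order lines only. To our knowledge no non-perturbative phase diagram is known when boundaries are present. The terms of the character expansion then oscillate, and the collective equations do not say which of their solutions contributes.

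Here we treat this problem for $\tau<0$. Let $F_N$ and $f_N$ be $N^{-2}$ times the logarithms of the deformed and undeformed partition functions. For arbitrary boundary holonomies whose conjugacy classes stay apart, we prove
$$
F_N(A,\tau)=\max_{t>0}\Big[f_N(t)-\frac{(\sqrt A-\sqrt t)^2}{2|\tau|}\Big]+O\Big(\frac{\log N}{N^2}\Big). \tag{1.1}
$$

On the disk, with a gapped boundary spectrum, the phase boundaries that we compute depend on two numbers only. These are the second moment $m$ of the boundary angles and the undeformed critical area $t_{DK}$. If $6m<t_{DK}$, there is a first order transition for every $\tau<\tau_c$, and the transition line ends at the critical point
$$
\tau_c=-\frac{12m}{1+m},\qquad A_c=\frac{128\,m}{3(1+m)^2}. \tag{1.2}
$$
The DK line is
$$
A_{DK}(\tau)=t_{DK}\Big[1-\tau\Big(\frac1{t_{DK}}-\frac m{t_{DK}^2}-\frac1{12}\Big)\Big]^2 . \tag{1.3}
$$
It bounds the weak coupling phase only until it meets the first order line. This first order transition is different from the one proposed in [8], and it needs a nontrivial boundary.

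Several ingredients are known. Integral transforms for deformations $H\to h(H)$ were developed in [11], and a related transform was applied to YM theory in [3]. The Burgers equation in the variable $\sqrt A$ was solved by characteristics in [10], and (1.1) has the form of its classical Hopf–Lax solution. The undeformed weak coupling amplitude and the gap closing criterion come from [5, 6]. What we add is the proof that the gauge theory chooses the Hopf–Lax solution, shocks included, and the resulting phase diagram.

Section 2 defines the amplitude, and section 3 derives (1.1) and applies it to the cylinder. Sections 4 and 5 treat the disk. Section 6 compares with the sphere, and section 7 lists what remains open. Two appendices supply the estimates on the undeformed theory.

## 2 $T\bar T$-YM on a cylinder at negative $\tau$

Let $G=SU(N)$ or $U(N)$. In the normalization of [8],
$$
Z_N(U_1,U_2|A,\tau)=\sum_R\chi_R(U_1)\chi_R(U_2^\dagger)\exp\Big(-\frac{A}{2N}\,\frac{C_2(R)}{1-\tau C_2(R)/N^3}\Big). \tag{2.1}
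$$
We put
$$
\eta=-\tau>0,\qquad \epsilon=2\eta/N^2,\qquad H=C_2/2N,
$$
so that the weight is $e^{-AH/(1+\epsilon H)}$. The undeformed amplitude at area $t$ is written $Z^0_N(t)=e^{N^2f_N(t)}$.

In the metric $\|X\|^2=N\,\mathrm{Tr}X^\dagger X$ one has $H=-\frac12\nabla^2$. We write the Riemannian distance as $Nd$, so that $d\le\pi$. Throughout, the conjugacy classes of $U_1$ and $U_2$ are at distance $d\ge d_0>0$, with $d_0$ independent of $N$.

Appendix A gives three bounds, with constants independent of $N$:
$$
f_N(t;U_1,U_2)\le f_N(t';U_1,U_2')+\frac12\log\frac{t'}t+\frac{d(U_2,U_2')^2}{2(t'-t)}\qquad(t<t'), \tag{2.2}
$$
$$
|f_N(t)|\le C\,(t^{-1}+t^{-1/2}), \tag{2.3}
$$
$$
f_N(t)\le \log\frac{8\sqrt3\,\pi}{d_0}-\frac{5d_0^2}{64\,t}. \tag{2.4}
$$
Only the last one uses the separation of the classes.

The weights in (2.1) tend to a constant for large representations. We therefore read (2.1) as the integral kernel of the bounded operator $e^{-AH/(1+\epsilon H)}$, which preserves the gluing rule. Equivalently, we insert $e^{-\delta H}$ and let $\delta\to0$.

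To compute the kernel, write the weight as $e^{-A/\epsilon}\exp[(A/\epsilon)/(1+\epsilon H)]$. Expand the second factor and use
$$
(1+\epsilon H)^{-k}=\int_0^\infty\frac{t^{k-1}e^{-t/\epsilon}}{\epsilon^k(k-1)!}\,e^{-tH}dt .
$$
This gives
$$
e^{-AH/(1+\epsilon H)}=e^{-A/\epsilon}+\int_0^\infty\mu(t)\,e^{-tH}dt,\qquad
\mu(t)=\frac1\epsilon\sqrt{\frac At}\;e^{-(A+t)/\epsilon}\,I_1\Big(\frac{2\sqrt{At}}\epsilon\Big). \tag{2.5}
$$
The regulated sum is thus $e^{-A/\epsilon}Z_N^0(\delta)+\int\mu(t)Z^0_N(t+\delta)\,dt$. By (2.4), $Z_N^0$ is bounded and vanishes as $t\to0$. Dominated convergence yields
$$
Z_N(U_1,U_2|A,\tau)=\int_0^\infty\mu(t)\,Z^0_N(t)\,dt . \tag{2.6}
$$
The amplitude is finite and positive for all $A>0$ and $\tau<0$, and no subtraction is needed.

## 3 Large $N$ limit and collective field theory

### 3.1 Variational formula for the free energy

Let $\Phi_N(t)$ be the bracket in (1.1) and $M_N$ its maximum. By (2.3) and (2.4), $M_N$ is bounded and is attained at a point $t_N$ in a fixed compact subset of $(0,\infty)$. Also $\int_0^\infty e^{\Phi_N}dt\le C$.

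Since $I_1(y)\le\frac y2e^y$, we have $\mu(t)\le A\epsilon^{-2}e^{-(\sqrt A-\sqrt t)^2/\epsilon}$. Hence
$$
Z_N\le \frac A{\epsilon^2}\,e^{(N^2-1)M_N}\int_0^\infty e^{\Phi_N}dt\le CN^4e^{N^2M_N}.
$$
For a lower bound we restrict (2.6) to $[t_N,t_N+N^{-2}]$. On this interval (2.2) gives $\Phi_N\ge M_N-CN^{-2}$. Together with $I_1(y)\ge c\,e^y/\sqrt y$ for $y\ge1$, this gives
$$
Z_N\ge cN^{-1}e^{N^2M_N}.
$$
The two bounds prove (1.1), uniformly for $(A,\eta)$ in compact subsets of $(0,\infty)^2$.

The functions $f_N+\frac12\log t$ are nondecreasing by (2.2) and locally bounded by (2.3). By Helly's theorem, every sequence of $N$ has a subsequence along which $f_N$ converges pointwise. Let $f$ be the right-continuous version of the limit, which is upper semicontinuous. Monotonicity lets us approximate the maximum uniformly on a finite grid, so $F_N$ converges along the same subsequence to
$$
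F(A,\tau)=\max_{t>0}\Phi(t),\qquad \Phi(t)=f(t)-\frac{(\sqrt A-\sqrt t)^2}{2\eta}. \tag{3.1}
$$
All statements below hold for every such limit. Wherever we find $F$ explicitly, the full sequence therefore converges.

### 3.2 Selection of the branch

Put $x=\sqrt t$, $z=\sqrt A$ and $g(x)=f(x^2)-x^2/2\eta$. Then (3.1) is a Legendre transform,
$$
F+\frac{z^2}{2\eta}=\max_{x>0}\Big[g(x)+\frac{zx}\eta\Big]. \tag{3.2}
$$
The right side is a convex function of $z\in\mathbb R$. Its left and right derivatives are $1/\eta$ times the smallest and the largest maximizer. The maximizers increase from $0$ to $\infty$ as $z$ runs over $\mathbb R$. In particular
$$
\partial_AF=\frac1{2\eta}\Big(\sqrt{t/A}-1\Big), \tag{3.3}
$$
and a first order transition occurs exactly when the maximizing $t$ is not unique.

If $f$ is differentiable at the maximizer, set $\mathcal E=-2f'(t)$. Stationarity and (3.3) give
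$$
\sqrt A=\sqrt t\,(1-\tau\mathcal E),\qquad \partial_AF=-\frac{\mathcal E/2}{1-\tau\mathcal E}. \tag{3.4}
$$
In the notation of [8], $-\mathcal E/2$ is the Das–Jevicki energy plus $1/24$. So (3.4) reproduces their deformed Hamiltonian, and $t/A$ is the factor multiplying their Hopf equation. Among the solutions of (3.4), the theory selects the one with the largest $\Phi$.

We call a point $x$ *skipped* if $g(x)$ lies strictly below a chord of the graph of $g$. Two properties will be used repeatedly.

**(S1)** A skipped point is never a maximizer, so the maximizer jumps over it at a unique $z_*$. If all maximizers at $z=0$ lie to its left, then $z_*>0$, and there is a first order transition at $A=z_*^2$. A point that is not skipped has a supporting line, so it is a maximizer for some $z$.

**(S2)** Increasing $\eta$ adds a convex function to $g$. A skipped point therefore remains skipped at all larger $\eta$.

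### 3.3 First order transition on the cylinder

Suppose that $f(x_0^2)=4\delta>0$ for some $x_0$. By (2.3) there is $x_1>x_0$ with $|f(x^2)|\le\delta$ for all $x\ge x_1$. At its midpoint, the chord of $g$ from $x_0$ to $2x_1-x_0$ exceeds $g(x_1)$ by at least
$$
\frac\delta2-\frac{(x_1-x_0)^2}{2\eta}.
$$
So $x_1$ is skipped once $\eta>(x_1-x_0)^2/\delta$. Moreover $g(x_0)>g(x)$ for all $x\ge x_1$, so (S1) gives a transition at positive area.

We now check that $f$ is positive somewhere when the two boundaries are close. Let the limiting eigenvalue distribution of $U_1$ be non-uniform. Then $|N^{-1}\mathrm{Tr}\,U_1^k|\ge2b$ for some fixed $k\ge1$ and $b>0$, and all large $N$. Define
$$
E=\{V:\ |N^{-1}\mathrm{Tr}\,V^k|\ge b\}.
$$
The function $N^{-1}\mathrm{Tr}\,V^k$ is $k$-Lipschitz for $d$ and has Haar mean zero when $N>k$. Concentration of Haar measure [12] gives $|E|\le Ce^{-cN^2}$.

Brownian motion on $G$ moves a mean square $d$-distance of at most $t$ in time $t$, by Laplacian comparison. Started at $U_1$, it lies in $E$ at time $t=b^2/2k^2$ with probability at least $1/2$. The Cauchy–Schwarz inequality then gives
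$$
Z_N^0(U_1,U_1|2t)=\int Z^0_N(U_1,V|t)^2\,dV\ge\frac1{4|E|}.
$$
Hence $f_N(2t;U_1,U_1)\ge c-o(1)$. Apply (2.2) with $t'=2te^{c/2}$. If $d(U_1,U_2)^2\le c(t'-2t)/2$, we find $f(t')\ge c/2$.

We conclude that *for every non-uniform boundary distribution, and every distinct second boundary sufficiently close to it, the cylinder has a first order transition at all sufficiently negative $\tau$.* No gap in either spectrum is required.

## 4 Weak coupling phase on the disk

For the disk we take $U_2=1$ and $U_1=e^{i\Theta}$, with $\Theta=\mathrm{diag}(\theta_1\le\dots\le\theta_N)$. We make two assumptions.

- The distribution of the $\theta_j$ converges to $\sigma$. The extreme angles converge to the ends $a_\pm$ of its support, and $0<a_+-a_-<2\pi$.
- Either $G=SU(N)$ and $\mathrm{Tr}\,\Theta=0$, or $G=U(N)$ and the spectrum is invariant under $\theta\to-\theta$.

Every class in $SU(N)$ has a traceless representative with $\theta_N-\theta_1\le2\pi$. For this group the essential assumption is thus that the inequality stays strict. The measure $\sigma$ may be asymmetric, atomic or supported on several intervals. The separation assumed in section 2 holds because $d(1,U_1)^2\ge N^{-1}\sum_j|e^{i\theta_j}-1|^2$.

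Define
$$
m=\int\theta^2\,\sigma(d\theta),\qquad \frac1{t_{DK}}=\inf_w\int\frac{\sigma(d\theta)}{\pi^2-(\theta-w)^2}, \tag{4.1}
$$
where $w$ ranges over $a_+-\pi<w<a_-+\pi$. Clearly $t_{DK}\le\pi^2$. For symmetric $\sigma$ the infimum is at $w=0$, and $t_{DK}$ is the critical area of [5, 6].

Appendix B shows that $f=f_w+L$, where
$$
f_w(t)=C_\sigma+\frac t{24}-\frac12\log t-\frac m{2t}, \tag{4.2}
$$
$$
C_\sigma=\frac34+\frac12\iint\log\frac{\theta-\theta'}{2\sin\frac{\theta-\theta'}2}\,\sigma(d\theta)\sigma(d\theta')\ \ge\ \frac34 .
$$
It also establishes three properties:
$$
L(t)=0\ \text{ for }t\le t_{DK},\qquad L(t)<0\ \text{ for }t>t_{DK}, \tag{4.3}
$$
$$
x\mapsto xL(x^2)\ \text{ is concave}, \tag{4.4}
$$
$$
f(t)\le\frac34+\frac{t_{DK}}{24}-\frac12\log t_{DK}\quad\text{for }t\ge t_{DK}. \tag{4.5}
$$
We will not need the explicit strong coupling solution.

For $\eta<12$, let $g_w$ and $F_w$ be the functions built from $f_w$ as in section 3.2, with $t$ ranging over the whole half-line. Equation (3.4) becomes
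$$
\sqrt A=\sqrt t\,\Big[1-\tau\Big(\frac1t-\frac m{t^2}-\frac1{12}\Big)\Big], \tag{4.6}
$$
a quartic equation for $\sqrt t$. By (4.3) we have $F\le F_w$, and
$$
F=F_w\iff\text{some maximizer for }F_w\text{ has }t\le t_{DK}. \tag{4.7}
$$
In that case the maximizers for $F$ are exactly the maximizers for $F_w$ with $t\le t_{DK}$.

## 5 First order phase transition on the disk

In this section we assume
$$
6m<t_{DK}. \tag{5.1}
$$
If the support lies in $[-a,a]$, then $m\le a^2$ and $t_{DK}\ge\pi^2-a^2$. So (5.1) holds for every $\sigma$ with $a<\pi/\sqrt7$. For a semicircle of radius $a$ one has $m=a^2/4$ and $t_{DK}=\frac\pi2(\pi+\sqrt{\pi^2-a^2})$. In that case (5.1) reads $a<\sqrt5\,\pi/3$, which allows the spectrum to cover about three quarters of the circle.

### 5.1 Coexistence line and critical point

We first solve the problem for $F_w$. Write
$$
g_w=C_\sigma+W(x)-\frac\kappa2x^2,\qquad W=-\log x-\frac m{2x^2},\qquad \kappa=\frac1\eta-\frac1{12}>0 .
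$$
The function $W''=x^{-2}-3mx^{-4}$ increases from $-\infty$ to its maximum $1/12m$ at $x^2=6m$, and then decreases to zero. The condition $\kappa=1/12m$ is the same as $\tau=\tau_c$, with $\tau_c$ given in (1.2).

For $\tau_c\le\tau<0$ the function $g_w$ is strictly concave, and the maximizer is always unique.

For $-12<\tau<\tau_c$ it is concave, then convex, then concave again, while $g_w'$ runs from $+\infty$ to $-\infty$. The Maxwell construction gives a unique double tangent. It touches at points $x_-<\sqrt{6m}<x_+$ where $g_w''<0$, and the skipped set is $(x_-,x_+)$.

The double tangent can be found exactly. Its equations are
$$
W(x_+)-W(x_-)=\frac{x_+-x_-}2\big[W'(x_+)+W'(x_-)\big],
$$
$$
\kappa=\frac{W'(x_+)-W'(x_-)}{x_+-x_-},\qquad \frac{z_*}\eta=\kappa x_\pm-W'(x_\pm).
$$
The quadratic term drops out of the first equation because the trapezoid rule is exact for its derivative. Substituting $x_\pm=re^{\pm v/2}$ turns that equation into
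$$
\sinh v-v=\frac m{r^2}\,(\sinh2v-2\sinh v).
$$
Thus $m/r^2=p(v)$, where
$$
p(v)=\frac{\sinh v-v}{2\sinh v\,(\cosh v-1)} . \tag{5.2}
$$
The other two equations give
$$
m\kappa=p\,[1-p(1+2\cosh v)],\qquad \frac{z_*}\eta=\frac2r\cosh\frac v2\,(1-2p\cosh v).
$$
Here $z_*>0$, since $1-2p\cosh v=p+m\kappa/p$. The coexistence line and the two coexisting effective areas are therefore
$$
\boxed{\;
\begin{aligned}
-\frac1\tau&=\frac1{12}+\frac pm\big[1-p\,(1+2\cosh v)\big],\\
A_*&=\frac{4\tau^2p}{m}\cosh^2\frac v2\,(1-2p\cosh v)^2,\qquad t_\pm=\frac mp\,e^{\pm v}.
\end{aligned}\;} \tag{5.3}
$$
By (3.3), the derivative $\partial_AF_w$ jumps across this line by
$$
\frac{m\tanh(v/2)}{2\tau^2p\,(1-2p\cosh v)} . \tag{5.4}
$$

As $\tau\uparrow\tau_c$ the interval $(x_-,x_+)$ shrinks to a point, so $v\to0$. Expanding (5.2) and (5.3),
$$
p=\frac16-\frac{v^2}{30}+O(v^4),\qquad \frac1{|\tau|}=\frac1{|\tau_c|}-\frac{v^2}{36m}+O(v^4).
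$$
The line thus ends at the point (1.2), and the jump (5.4) vanishes as $(\tau_c-\tau)^{1/2}$. At $\tau=\tau_c$ and $x^2=6m$ one has $g_w''=g_w'''=0$ and $g_w''''=-4/x^4$. Hence $\partial_AF_w$ has a cube-root singularity at $A_c$. These are the exponents of a van der Waals critical point.

### 5.2 Douglas–Kazakov line

We now determine where $F_w$ is the true free energy.

As $\tau$ decreases from $\tau_c$ to $-12$, the points $x_\pm$ move continuously, and the interval between them grows by (S2). So $v$ and $t_+$ are monotone. They are strictly monotone because (5.3) expresses $\tau$ and $t_+$ as nonconstant analytic functions of $v$. Moreover $t_+\to\infty$, because $x_+$ exceeds the upper inflection point of $g_w$, which diverges as $\kappa\to0$. By (5.1) there is a unique $v_e>0$ with
$$
\frac{m\,e^{v_e}}{p(v_e)}=t_{DK}. \tag{5.5}
$$
Let $\tau_e\in(-12,\tau_c)$ be the corresponding value in (5.3).

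Take $\tau_e\le\tau<0$. The point $x_{DK}=\sqrt{t_{DK}}$ is not skipped by $g_w$. It is therefore a maximizer for exactly one value of $z$, given by (4.6). This value is positive because $t_{DK}>m$ and $\eta<12$, and its square is (1.3). The maximizers increase with $z$, so (4.7) gives
$$
F=F_w\ \text{ for }A\le A_{DK}(\tau),\qquad F<F_w\ \text{ for }A>A_{DK}(\tau). \tag{5.6}
$$

For $\tau>\tau_e$ the maximizer at $A_{DK}$ is unique and $g_w''<0$ there. Hence $F_w$ is analytic at $A_{DK}$, while $F$ is differentiable but not analytic. This proves that (1.3) is a phase boundary.

For $\tau_e<\tau<\tau_c$ we have $t_+<t_{DK}$, so $A_*<A_{DK}$. Likewise $A_c<A_{DK}(\tau_c)$. The critical point and the part $0<v\le v_e$ of the line (5.3) therefore belong to the full theory. At $\tau_e$ the two lines meet.

The critical area in [8] contains the second moment of an unspecified Young tableau density. Comparison with (1.3) fixes it to be $1/t-m/t^2$ at $t=t_{DK}$, for every $\sigma$. For the semicircle this agrees with [6]. The semicircle example in [8] has $(1-m)/t$ instead, and so misses the term $m/t^2$ that produces the double tangent.

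For $\tau_c<\tau<0$ the proof of (5.6) does not need (5.1). In that range (1.3) holds for all holonomies of section 4, provided its bracket is positive.

### 5.3 Beyond the meeting point

Let $x_e$ be the value of $x_-$ at $\tau_e$. Since $g=g_w$ on $(0,x_{DK}]$, the interval $(x_e,x_{DK})$ is skipped by the true function $g$ at $\tau_e$. By (S2) it is skipped for all $\tau\le\tau_e$, including $\tau\le-12$.

It remains to show that the jump over this interval happens at positive area. For $t\ge t_{DK}$, equations (4.2) and (4.5) give
$$
f(m)-f(t)\ \ge\ \frac12\log\frac{t_{DK}}m-\frac12-\frac{t_{DK}-m}{24}\ >\ \frac{\log6-1}2-\frac{5\pi^2}{144}\ >\ 0 .
$$
The second step uses $6m<t_{DK}\le\pi^2$ and the fact that the middle expression decreases with $m$. Thus $g(\sqrt m)>g(x)$ for all $x\ge x_{DK}$, and the maximizers at $z=0$ lie in $(0,x_e]$.

By (S1), for every $\tau\le\tau_e$ there is a first order transition at which the effective area jumps from $t\le x_e^2$ to $t\ge t_{DK}$. The weak coupling phase ends at this jump, and the effective area never approaches $t_{DK}$ from below.

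### 5.4 Sharpness of the threshold

For $\tau_c\le\tau<0$ we have excluded first order transitions at $A\le A_{DK}$. We can exclude them at all areas if
$$
m\le\frac{t_{DK}}{12+2t_{DK}} . \tag{5.7}
$$
This holds, for instance, for every $\sigma$ supported in $[-\frac12,\frac12]$.

Put $\lambda(x)=L(x^2)$. By (4.4) it is locally Lipschitz, and $\lambda''\le-2\lambda'/x$ as distributions. Since $f(x^2)+\log x$ is nondecreasing, (4.2) gives $\lambda'\ge-x/12-m/x^3$. Also $\lambda'=0$ below $x_{DK}$. Therefore
$$
\lambda''\le\Big(\frac16+\frac{2m}{x^4}\Big)\mathbf 1_{x>x_{DK}} .
$$
Below $x_{DK}$ we already know that $g''<0$, except possibly at one point. Above it, and with no positive contribution at $x_{DK}$ itself,
$$
g''\le\frac14+\frac1{x^2}-\frac m{x^4}-\frac1\eta<\frac14+\frac1{t_{DK}}-\frac1{12}-\frac1{12m}\le0 .
$$
So $g$ is strictly concave. Under (5.7), *the disk has a first order transition in $A$ at a given $\tau<0$ if and only if $\tau<-12m/(1+m)$.*

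The table collects the results obtained under (5.1).

| Deformation | Behavior as $A$ increases from zero |
|---|---|
| $\tau_c<\tau<0$ | $F$ is analytic up to the DK line (1.3). |
| $\tau=\tau_c$ | The critical point (1.2) precedes the DK line. |
| $\tau_e<\tau<\tau_c$ | The first order line (5.3) precedes the DK line. |
| $\tau\le\tau_e$ | Weak coupling ends at a first order transition. |

## 6 Comment on the sphere

On the sphere $m=0$, the integral (2.6) diverges at $t=0$, and subtractions are required [9]. We can still compare the stationary points of the weak coupling function $\Phi$.

For $m=0$ and $-12<\tau<0$, equation (4.6) has two roots when $A>A_{\min}=-4\tau(1+\tau/12)$:
$$
\sqrt t=\frac{\sqrt A\pm\sqrt{A-A_{\min}}}{2(1+\tau/12)} .
$$
These are the branches $t=Ab^\pm$ of [8]. The function $\Phi$ increases strictly between them. Thus $b^-$ is a local minimum, $b^+$ is a local maximum, and the two values never cross.

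The value $\Phi(Ab^+)$ agrees with the weak coupling free energy of [10]. Direct substitution shows that $\Phi(Ab^\pm)$ differs from the expression used in section 6 of [8] by $\frac14(1-1/\sqrt{b^\pm})$. The crossing reported there disappears once this term is included.

A boundary holonomy adds the term $-m/2t$. For small $m$ it turns the divergence at $t=0$ into a third stationary point near $t=m$. This new maximum competes with the continuation of $b^+$, and the continuation of $b^-$ is the barrier between them. As $m\to0$ the new maximum grows like $-\frac12\log m$. Seen from the disk, the perturbative sphere solution is therefore metastable, and the Hagedorn point $A_{\min}$ of [8] is its spinodal.

## 7 Discussion

For $\tau<0$ we have reduced the deformed theory on the cylinder and the disk to the one-dimensional maximization (1.1). Its shocks are first order transitions. On the disk this gives the coexistence line (5.3), the critical point (1.2), and the DK line (1.3) with its range of validity.

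Some questions are not settled here. For $\tau<\tau_e$ we proved that the first order transition exists, but its location needs the strong coupling function $L$. We did not determine the order of the singularity on the DK line beyond the continuity of $\partial_AF$. When (5.1) fails, the critical point (1.2) is no longer inside the weak coupling region, and the phase diagram may have a different shape. Finally, our method does not cover $\tau>0$, where the spectrum is truncated and the positive representation (2.5) is lost.

## Appendix A: Heat kernel bounds

Let $K_t$ be the kernel of $e^{-tH}$ on $G$ with respect to normalized Haar measure. Then
$$
Z_N^0(t)=\int_GK_t(U_1VU_2^\dagger V^\dagger)\,dV .
$$
In each argument this is a positive solution of the heat equation with Haar mean one.

The group has nonnegative Ricci curvature and dimension $n\le N^2$. For a positive solution $u$ on such a manifold, the Li–Yau inequality [13] states
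$$
u(t,U)\le u(t',U')\,(t'/t)^{n/2}\exp\frac{N^2d(U,U')^2}{2(t'-t)} .
$$
This gives (2.2).

Since the mean is one, at each time there is a holonomy at which $f_N=0$. Compare with this holonomy at the times $t\pm\min(t/2,\sqrt t)$, using $d\le\pi$. The result is (2.3).

For (2.4), take $U,V$ with $d(U,V)\ge d_0$, and let $\mathcal B,\mathcal B'$ be the balls of $d$-radius $r=d_0/8$ around them. Applying the Li–Yau inequality in each argument gives
$$
K_t(UV^\dagger)\le3^{N^2/2}e^{N^2r^2/t}K_{3t}(U'V'^\dagger),\qquad U'\in\mathcal B,\ V'\in\mathcal B' .
$$
The Davies–Gaffney inequality [14] bounds the integral of $K_{3t}$ over $\mathcal B\times\mathcal B'$ by $|\mathcal B|\,e^{-N^2(d_0-2r)^2/6t}$. Bishop–Gromov comparison gives $|\mathcal B|\ge(r/\pi)^{N^2}$. Averaging over the two balls, and using $r^2-(d_0-2r)^2/6=-5d_0^2/64$, we obtain (2.4).

## Appendix B: Derivation of the disk free energy

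### B.1 Reduction to a Hermitian bridge

We use the standard description by non-colliding particles on a circle [15]. Take first $G=SU(N)$, and let
$$
\mathcal A=\{\theta_1<\dots<\theta_N<\theta_1+2\pi\},
$$
$$
D(\theta)=\prod_{i<j}2\sin\frac{\theta_j-\theta_i}2,\qquad \Delta(\theta)=\prod_{i<j}(\theta_j-\theta_i).
$$
By Weyl's formula, the functions $D\chi_R$ are the Dirichlet eigenfunctions of $-\frac1{2N}\sum_j\partial_j^2$ on the traceless part of $\mathcal A$. The eigenvalues are $H+(N^2-1)/24$. Hence
$$
Z^0_N(e^{i\alpha},e^{i\beta}|t)=V_N\,e^{t(N^2-1)/24}\,\frac{q_t(\alpha,\beta)}{D(\alpha)D(\beta)}, \tag{B.1}
$$
where $q_t$ is the Dirichlet heat kernel and $V_N$ is the volume of the maximal torus.

Let $q^0_t$ be the same kernel without the wall $\theta_N=\theta_1+2\pi$. It is the Karlin–McGregor determinant, and $\Delta(\beta)q^0_t/\Delta(\alpha)$ is the transition density for the eigenvalues of Hermitian Brownian motion. So $q_t/q_t^0$ is the probability, given the final eigenvalues, that the width $\lambda_{\max}-\lambda_{\min}$ stays below $2\pi$. Sending $\alpha\to0$ gives
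$$
K_t(e^{i\Theta})=c_N\,t^{-n/2}\exp\Big(\frac{t(N^2-1)}{24}-\frac{N\,\mathrm{Tr}\,\Theta^2}{2t}\Big)\frac{\Delta(\theta)}{D(\theta)}\,P_N(t). \tag{B.2}
$$
Here
$$
c_N=e^{O(N)}\,\frac{N^{N^2/2}}{\prod_{j<N}j!}=e^{\frac34N^2+o(N^2)},
$$
and $P_N(t)$ is the probability that the matrix
$$
X_s=s\Theta+\sqrt t\,B_s
$$
has width less than $2\pi$ for all $s\in[0,1]$. The process $B_s$ is a Hermitian Brownian bridge with $\mathbb E|(B_s)_{ij}|^2=s(1-s)/N$. Its trace does not affect the width. Coinciding angles are included by continuity.

Equation (B.2) gives (4.2), with $L=\lim N^{-2}\log P_N\le0$. The character expansion shows that $K_t(U)\le K_t(1)\le K_{t_{DK}}(1)$ for $t\ge t_{DK}$. Using (B.2) at $\Theta=0$ then gives (4.5).

### B.2 Winding sectors for $U(N)$

The classes of $U(N)$ form the quotient of $\mathcal A$ by the isometry $S\theta=(\theta_2,\dots,\theta_N,\theta_1+2\pi)$. In (B.1) the kernel is replaced by $\sum_{k\in\mathbb Z}Q_k$, where $Q_k=q_t(\alpha,S^k\beta)$.

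The set $\mathcal A$ is closed under the componentwise minimum $\wedge$ and maximum $\vee$, and the Gaussian kernel is log-supermodular. Log-supermodularity is preserved by products and by integrating out variables [16]. Discretizing time and passing to the limit, we get
$$
q_t(\alpha,\beta)\,q_t(\alpha',\beta')\le q_t(\alpha\wedge\alpha',\beta\wedge\beta')\,q_t(\alpha\vee\alpha',\beta\vee\beta').
$$
For $k\ge0$ we have $S^k\theta\ge\theta$ componentwise. Applied to the pairs $(\alpha,S^k\beta)$ and $(S^k\alpha,\beta)$, the inequality gives $Q_kQ_{-k}\le Q_0^2$. For symmetric $\alpha$ and $\beta$, reflection gives $Q_k=Q_{-k}$, so $Q_k\le Q_0$.

The map $S^N$ is a translation by $2\pi$, and the center of mass moves freely. Hence $Q_{Nl+j}\le Q_j\,e^{-2\pi^2N^2l^2/t}$ for $l\ge0$ and $0\le j<N$. Altogether
$$
Q_0\le\sum_kQ_k\le C(t)\,N\,Q_0 .
$$
So (B.2) holds for $U(N)$ up to a factor between $1$ and $C(t)N$, which does not affect $f$.

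### B.3 Properties of $L$

The width is a convex function of a Hermitian matrix. Thus $P_N(x^2)=\mathbb P(B\in x^{-1}\mathcal C)$ for a convex set of paths $\mathcal C$ that does not depend on $x$. Gaussian measures are log-concave [17], so $L(x^2)$ is a concave function of $1/x$. This is equivalent to (4.4). Since $L$ is finite by (2.3), it is also continuous.

At fixed $s\in(0,1)$ the matrix $X_s$ is a deformed GUE matrix. Its spectral distribution converges to a free convolution with a semicircle of variance $ts(1-s)$. As $\Theta$ has no outliers, the extreme eigenvalues converge to the edges of this distribution [18]. Put $\mathcal G(y)=\int\sigma(d\theta)/(y-\theta)$. Biane's description of the support [19] gives the edges as
$$
E_+(s)=\inf_{y>a_+}\big[sy+(1-s)t\,\mathcal G(y)\big],\qquad E_-(s)=\sup_{y<a_-}\big[sy+(1-s)t\,\mathcal G(y)\big].
$$

For $\ell>a_+-a_-$, let $\Gamma(\ell)$ be the infimum of $\mathcal G(y_+)-\mathcal G(y_-)$ over $y_+>a_+$ and $y_-<a_-$ with $y_+-y_-=\ell$. This function is convex, continuous and decreasing. By (4.1), $\Gamma(2\pi)=2\pi/t_{DK}$. The minimax theorem gives
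$$
\max_{0\le s\le1}\,(E_+-E_-)=\max_s\inf_\ell\big[s\ell+(1-s)t\,\Gamma(\ell)\big]=\inf_\ell\max\{\ell,\ t\,\Gamma(\ell)\}.
$$
This is less than $2\pi$ for $t<t_{DK}$ and greater than $2\pi$ for $t>t_{DK}$.

Let $t<t_{DK}$, and take a finite grid in $s$ of mesh $h$. With probability tending to one, the width at the grid points is below $2\pi$ by a margin independent of $h$. Between grid points $X_s$ moves by at most $C\sqrt h$ in operator norm, again with probability tending to one. This follows from Doob's inequality and the Gaussian tail of the GUE norm. Choosing $h$ small gives $P_N\to1$, so $L(t)=0$. By continuity $L(t_{DK})=0$ as well.

Let $t>t_{DK}$. Choose $s$ and $b$ with $E_-(s)<b<b+2\pi<E_+(s)$. If the width of $X_s$ is less than $2\pi$, then one of the two statistics
$$
N^{-1}\mathrm{Tr}\,(b-X_s)_+,\qquad N^{-1}\mathrm{Tr}\,(X_s-b-2\pi)_+
$$
vanishes. Both have positive limiting mean. A Lipschitz linear statistic of a Gaussian matrix deviates from its mean by a fixed amount with probability at most $2e^{-cN^2}$ [20]. Hence $L(t)<0$, which completes the proof of (4.3).

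## References

[1] A. B. Zamolodchikov, hep-th/0401146; F. A. Smirnov and A. B. Zamolodchikov, arXiv:1608.05499; A. Cavaglià, S. Negro, I. M. Szécsényi and R. Tateo, arXiv:1608.05534.

[2] R. Conti, L. Iannella, S. Negro and R. Tateo, *Generalised Born-Infeld models, Lax operators and the $T\bar T$ perturbation*, arXiv:1806.11515.

[3] A. Ireland and V. Shyam, *$T\bar T$ deformed YM$_2$ on general backgrounds from an integral transformation*, arXiv:1912.04686.

[4] M. R. Douglas and V. A. Kazakov, Phys. Lett. B 319 (1993) 219.

[5] D. J. Gross and A. Matytsin, *Some properties of large N two dimensional Yang–Mills theory*, hep-th/9410054.

[6] V. A. Kazakov and T. Wynter, *Large N phase transition in the heat kernel on the U(N) group*, hep-th/9410087.

[7] L. Santilli and M. Tierz, *Large N phase transition in $T\bar T$-deformed 2d Yang–Mills theory on the sphere*, arXiv:1810.05404.

[8] A. Gorsky, D. Pavshinkin and A. Tyutyakina, *$T\bar T$-deformed 2D Yang-Mills at large N: collective field theory and phase transitions*, arXiv:2012.09467.

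[9] L. Griguolo, R. Panerai, J. Papalini and D. Seminara, *Exact $T\bar T$-deformation of two-dimensional Yang–Mills theory on the sphere*, arXiv:2207.05095.

[10] L. Griguolo, R. Panerai, J. Papalini and D. Seminara, *The phase diagram of $T\bar T$-deformed Yang–Mills theory on the sphere*, arXiv:2209.06222.

[11] D. J. Gross, J. Kruthoff, A. Rolph and E. Shaghoulian, *Hamiltonian deformations in quantum mechanics, $T\bar T$, and SYK*, arXiv:1912.06132.

[12] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press (2019), chapter 5.

[13] P. Li and S.-T. Yau, Acta Math. 156 (1986) 153.

[14] E. B. Davies, J. Anal. Math. 58 (1992) 99.

[15] D. G. Hobson and W. Werner, Bull. London Math. Soc. 28 (1996) 643; K. Liechty and D. Wang, arXiv:1312.7390.

[16] S. Karlin and Y. Rinott, J. Multivariate Anal. 10 (1980) 467.

[17] C. Borell, Ark. Mat. 12 (1974) 239.

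[18] M. Capitaine, C. Donati-Martin, D. Féral and M. Février, Electron. J. Probab. 16 (2011) 1750; C. Male, Probab. Theory Relat. Fields 154 (2012) 477.

[19] P. Biane, Indiana Univ. Math. J. 46 (1997) 705.

[20] A. Guionnet and O. Zeitouni, Electron. Commun. Probab. 5 (2000) 119.
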